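# Distributed Model Predictive Control of Heterogeneous Vehicle Platoons under General Directed Topologies: Which Weight Conditions Are Needed

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the distributed model predictive control (DMPC) algorithm of Zheng, Li, Li, Borrelli and Hedrick for nonlinear, input-constrained platoons on any directed graph with a spanning tree rooted at the leader. Existing stability results impose an inequality on the weights of every vehicle. It is proved here that, for nondegenerate weights, local exponential stability and recursive feasibility hold as soon as one vehicle on each directed cycle weights its own assumed trajectory more heavily than those of all its neighbors together. Unidirectional topologies therefore need no inequality at all. Conversely, a cycle containing no such vehicle can be destabilized by positive definite weights, for every horizon of at least four steps. The constant in the weight inequality is optimal. If no two followers receive from each other, the weight ratios that guarantee stability are characterized completely.

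*Index Terms*— Heterogeneous platoon, distributed control, model predictive control, directed cycle, exponential stability

## I. Introduction

A platoon controller has to bring a group of vehicles to a common speed and prescribed gaps, although most vehicles receive no information from the leader. DMPC suits this task because it handles nonlinear dynamics and actuator limits directly. Each vehicle announces an assumed trajectory and then solves a local problem. The cost of vehicle $i$ penalizes deviation from its own announcement with a weight $F_i$, and deviation from the announcement of a neighbor $j$ with a weight $G_{ij}$. The question is which weights give a stable platoon.

Dunbar and Caveney [2] obtained a condition for predecessor following. Zheng *et al.* [1] introduced a terminal constraint based on neighbor averages. For unidirectional topologies and $G_{ij}=G_i$, they stated asymptotic stability under $F_i\ge\sum_{j\in\mathbb O_i}G_j$, where $\mathbb O_i$ is the set of vehicles that receive from $i$. They left more general topologies open. Li *et al.* [3] treated acyclic and switching graphs.

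The closest results for graphs with cycles concern linear dynamics and change the terminal constraint. Bian *et al.* [4] use a consensus update of the terminal state and require $F_i\ge|\mathbb O_i|\sum_{j\in\mathbb O_i}G_j$. Shaham and Padir [5] average over preceding vehicles only and use scalar weights. They also showed that a step in the proof of [1, Theorem 5] fails when $|\mathbb O_i|>1$. Both papers use the sum of the local costs as a Lyapunov function, and their conditions imply

$$\sum_{j\in\mathbb O_i}\|z\|_{G_{ji}}\le\|z\|_{F_i}\qquad\text{for all } z \text{ and every vehicle } i. \tag{1}$$

This paper keeps the algorithm of [1], allowing the weights to depend on the edge, and makes two contributions.

1) Local exponential stability is proved on every graph with a spanning tree rooted at the leader, under a condition that is much weaker than the strict form of (1). It suffices that *one* vehicle on each directed cycle satisfies an inequality involving only *its own* weights. On acyclic graphs, the conclusion of [1, Theorem 5] holds for all nondegenerate weights.

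2) Every directed cycle needs such a vehicle if stability is to hold for all choices of the remaining weights, and the constant in its inequality cannot be increased. Cycles of length at least three can be unstable even when every vehicle violates the inequality by an arbitrarily small factor.

Sections II and III describe the platoon and the controller. Section IV proves sufficiency, Section V proves necessity, and Section VI concludes.

*Notation:* $\mathcal N=\{1,\dots,N\}$, $\|z\|_Q=(z^TQz)^{1/2}$, and $|\cdot|$ is the maximum norm of a vector or sequence. As in [1], the norms in the cost are not squared. The letters $C,c$ denote positive constants that may change from line to line and do not depend on time or on the solution.

## II. Platoon Modeling and Control Objective

### A. Nonlinear platoon model

The leader has index $0$ and constant speed $v_0$. The position, speed and torque of follower $i\in\mathcal N$ obey the model of [1]:

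$$\begin{aligned}s_i(t+1)&=s_i(t)+v_i(t)\Delta t,\\ v_i(t+1)&=v_i(t)+\big(T_i(t)-h_i(v_i(t))\big)\Delta t/b_i,\\ T_i(t+1)&=T_i(t)+\big(u_i(t)-T_i(t)\big)\Delta t/\tau_i .\end{aligned}\tag{2}$$

Here $b_i,\tau_i>0$, and the quadratic polynomial $h_i(v)$ is the torque that balances the resistance at speed $v$. The input is confined to $\mathcal U_i=[u_{\min,i},u_{\max,i}]$.

### B. Objective of platoon control

With desired gap $d_0$, the position error is $e_i(t)=s_i(t)-s_0(t)+id_0$. The objective is $e_i(t)\to0$ for all $i$, which also gives $v_i(t)\to v_0$.

### C. Model of communication topology

Let $\mathbb N_i\subset\mathcal N\setminus\{i\}$ be the followers from which $i$ receives, and let $\mathbb O_i=\{j:i\in\mathbb N_j\}$. Vehicle $i$ is *pinned* if it receives from the leader. Put $\mathbb I_i=\mathbb N_i\cup\{0\}$ if $i$ is pinned, and $\mathbb I_i=\mathbb N_i$ otherwise. A *cycle* is a simple directed cycle of followers; two followers that receive from each other form a cycle of length two. Unidirectional topologies have no cycle.

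The following assumptions are in force throughout.

*Assumption 1*: The graph contains a spanning tree rooted at the leader.

*Assumption 2*: $u_{\min,i}<h_i(v_0)<u_{\max,i}$ for all $i$, and the prediction horizon is $H\ge3$.

## III. Design of Distributed Model Predictive Control

### A. Local open-loop optimal control problem

A *plan* is a vector $p=(p(0),\dots,p(H+2))$ of predicted position errors. For vehicle $i$ it determines

$$\begin{aligned}v(k)&=v_0+\big(p(k+1)-p(k)\big)/\Delta t,\\ T(k)&=h_i(v(k))+b_i\big(v(k+1)-v(k)\big)/\Delta t,\\ u(k)&=T(k)+\tau_i\big(T(k+1)-T(k)\big)/\Delta t .\end{aligned}$$

This is a bijection between plans and $H$-step trajectories of (2). The first three entries encode the initial state, and the last three encode the terminal state. Write

$$y_k(p)=\big(p(k),\,v(k)-v_0\big)^T,\qquad w_{i,k}(p)=u(k)-h_i(v(k)).$$

The map $y_k$ is linear, and $w_{i,k}$ is a polynomial vanishing at $0$. By Assumption 2, every sufficiently small plan satisfies the input bounds.

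Let $a_i(t)$ be the assumed plan of vehicle $i$, with entries $a_i(k|t)$. Its first three entries encode the current state, so $a_i(k|t)=e_i(t+k)$ for $k\le2$. In these coordinates, the local problem of [1] reads as follows.

**Problem $\mathcal F_i$:** Minimize

$$J_i(p)=\sum_{k=0}^{H-1}\Big[\|y_k(p)\|_{Q_i}+\sqrt{R_i}\,|w_{i,k}(p)|+\|y_k(p-a_i)\|_{F_i}+\sum_{j\in\mathbb N_i}\|y_k(p-a_j)\|_{G_{ij}}\Big]\tag{3}$$

subject to $p(k)=a_i(k|t)$ for $k\le2$, $u(k)\in\mathcal U_i$ for $k\le H-1$, and

$$y_H(p)=\theta_i(t):=\frac1{|\mathbb I_i|}\sum_{j\in\mathbb N_i}y_H(a_j(t)),\tag{4a}$$

$$p(H+2)-2p(H+1)+p(H)=0.\tag{4b}$$

The leader contributes zero error to (4a). All weights are positive semidefinite, and $Q_i=0$ unless $i$ is pinned. Constraints (4) fix the last three entries of $p$. The feasible set is compact, so a feasible problem has a minimizer.

### B. Algorithm of distributed model predictive control

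*(I) Initialization:* Choose plans $a_i(0)$ that match the initial states and satisfy (4b). In the *constant-speed initialization* of [1], each $a_i(k|0)$ is affine in $k$.

*(II) Iteration:* At each $t\ge0$, every vehicle selects a minimizer $p_i^*(t)$ of $\mathcal F_i$, applies its first input, and transmits

$$a_i(t+1)=\big(p_i^*(1),\dots,p_i^*(H+2),\ 2p_i^*(H+2)-p_i^*(H+1)\big).\tag{5}$$

The closed-loop state is $a=(a_1,\dots,a_N)$, which contains the vehicle states and the controller memories. All results hold for every selection of minimizers.

The platoon is *locally exponentially stable* if there are $c,K>0$ and $\gamma<1$ with the following property: whenever $|a(0)|\le c$, all problems are feasible at all times and $|a(t)|\le K\gamma^t|a(0)|$.

It is *unstable* if there are $c>0$ and arbitrarily small constant-speed initializations from which no solution satisfies $|a(t)|\le c$ for all $t$.

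## IV. Stability Analysis of the DMPC Algorithm

The vehicles are divided into groups, which are shown to converge one after another. Earlier groups act as vanishing perturbations. The influence of later groups is absorbed by $F_i$, whatever their plans are.

### A. Terminal constraint analysis

Let $W_{ij}=1/|\mathbb I_i|$ for $j\in\mathbb N_i$, and $W_{ij}=0$ otherwise. Under Assumption 1, $W$ has spectral radius less than one [1, Lemma 4]. Put $\sigma_i(t)=y_H(a_i(t))$ and $\varepsilon(t)=\max_i|\sigma_i(t)|$. Equations (4) and (5) give

$$\sigma(t+1)=\Big(W\otimes\begin{bmatrix}1&\Delta t\\0&1\end{bmatrix}\Big)\sigma(t).$$

Hence, as in [1, Theorems 1 and 2],

$$\varepsilon(t)\le C_0\gamma_0^t\,\varepsilon(0),\qquad\gamma_0<1,\tag{6}$$

where $C_0,\gamma_0$ depend only on $W$ and $\Delta t$. If $W^N=0$, as for acyclic graphs, then $\theta_i(t)=0$ for $t\ge N-1$ and $\varepsilon(t)=0$ for $t\ge N$. The last three entries of $a_i(t)$, and of every feasible plan at time $t$, are bounded by $C\varepsilon(t)$.

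*Lemma 1*. There is $c_0>0$ such that, if $|a(t)|\le c_0$, every $\mathcal F_i$ is feasible and

$$J_i(p_i^*)\le J_i(a_i)+C\varepsilon(t).\tag{7}$$

The same holds without smallness if $\varepsilon(t)=0$ and all $a_i(t)$ satisfy the input bounds.

**Proof.** Replace the last three entries of $a_i$ by those prescribed in (4). Since $H\ge3$, the first three entries are unchanged. The new plan is small, hence feasible, and it differs from $a_i$ by at most $C\varepsilon(t)$. As $J_i$ is Lipschitz on bounded sets, (7) follows. In the second case $a_i$ itself is feasible. ∎

### B. Analysis of grouped cost functions

Consider an ordered partition of $\mathcal N$ into groups. For a group $B$, let $B^-$ and $B^+$ be the unions of the earlier and the later groups. Given numbers $\pi_i>0$, define for $i\in B$

$$n_i(z)=\|z\|_{Q_i}+\sum_{j\in\mathbb N_i\cap B^-}\|z\|_{G_{ij}},$$

$$m_i(z)=\pi_i\|z\|_{F_i}-\pi_i\sum_{j\in\mathbb N_i\cap B^+}\|z\|_{G_{ij}}-\sum_{j\in\mathbb O_i\cap B}\pi_j\|z\|_{G_{ji}} .\tag{8}$$

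For a collection of plans $p$, put $V_B(p)=\sum_{k=0}^{H-1}l_k(p)$, where

$$l_k(p)=\sum_{i\in B}\pi_i\Big[n_i(y_k(p_i))+\sqrt{R_i}\,|w_{i,k}(p_i)|+\sum_{j\in\mathbb N_i\cap B}\|y_k(p_i-p_j)\|_{G_{ij}}\Big].$$

Finally, let $\delta_i(t)=p_i^*(t)-a_i(t)$ and $M_i(t)=\sum_{k=0}^{H-1}m_i(y_k(\delta_i(t)))$.

*Lemma 2*. Whenever (7) holds for all $i\in B$,

$$V_B(a(t+1))+l_0(p^*(t))+\sum_{i\in B}M_i(t)\le V_B(a(t))+C\Big(\varepsilon(t)+\sum_{j\in B^-}|a_j(t)|\Big).\tag{9}$$

**Proof.** Fix a stage $k$ and an edge $j\in\mathbb N_i$, and abbreviate $\|y_k(\cdot)\|_{G_{ij}}$ by $\|\cdot\|$. The triangle inequality gives

$$\|p_i^*-a_j\|-\|a_i-a_j\|\ \ge\ \begin{cases}\|p_i^*\|-\|a_i\|-2\|a_j\|,& j\in B^-,\\ \|p_i^*-p_j^*\|-\|a_i-a_j\|-\|\delta_j\|,& j\in B,\\ -\|\delta_i\|,& j\in B^+.\end{cases}$$

Insert these bounds into (7), multiply by $\pi_i$, and sum over $i\in B$. The terms containing $\delta_i$ add up to $M_i$, so

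$$V_B(p^*)+\sum_{i\in B}M_i\le V_B(a)+C\Big(\varepsilon+\sum_{j\in B^-}|a_j|\Big).$$

By (5), $V_B(a(t+1))=V_B(p^*)-l_0(p^*)+l_{H-1}(a(t+1))$. At the appended stage the outputs are $\theta_i(t)$, and the input terms vanish because the speed is constant. Thus the last term is at most $C\varepsilon(t)$. ∎

### C. Sufficient condition of DMPC stability

Call vehicle $i$ *nondegenerate* if $F_i\ne0$ or $Q_i+\sum_{j\in\mathbb N_i}G_{ij}>0$. Some such requirement is unavoidable, since zero weights make every feasible plan optimal.

***Theorem 1***. Suppose that $\mathcal N$ has an ordered partition in which each group $B$ is of one of the following types:

(i) for some numbers $\pi_i>0$, $m_i(z)>0$ for all $i\in B$ and $z\ne0$;

(ii) $B=\{i\}$, $\mathbb N_i\subset B^-$, and $i$ is nondegenerate.

Then:

(a) The platoon is locally exponentially stable.

(b) If $W^N=0$, every solution for which all problems are feasible at $t=0,\dots,N-1$ remains feasible and converges to zero exponentially.

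**Proof.** For type (ii) take $\pi_i=1$, so that $m_i=\|\cdot\|_{F_i}$. Then $M_i\ge0$ for both types.

*Step 1: a summation bound.* Suppose $|a(t)|\le c_0$ for $0\le t\le t_1$. We show by induction over the groups that

$$\sum_{t=0}^{t_1+1}|a_i(t)|\le C|a(0)|,\tag{10}$$

with $C$ independent of $t_1$. Assume (10) on $B^-$. Summing (9), and using (6) and $V_B(a(0))\le C|a(0)|$, gives

$$V_B(a(t_1+1))+\sum_{t=0}^{t_1}\Big[l_0(p^*(t))+\sum_{i\in B}M_i(t)\Big]\le C|a(0)|.\tag{11}$$

*Case 1: type (i), or type (ii) with $F_i\neq0$.* There is a nonzero vector $\varphi$ with $m_i(z)\ge|\varphi^Tz|$. For type (i) this follows from continuity and homogeneity. Write $\varphi^Ty_k(\delta)=\alpha\delta(k)+\alpha'\delta(k+1)$, where $(\alpha,\alpha')\ne0$.

Since $\delta_i(0|t)=0$, the entries $\delta_i(k|t)$ with $k\le H-1$ are bounded by $CM_i(t)$. This is immediate if $\alpha'=0$, and follows by recursion on $k$ otherwise. The other entries are bounded by $C\varepsilon(t)$. Hence (11) gives $\sum_{t\le t_1}|\delta_i(t)|\le C|a(0)|$.

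Put $\Sigma_k=\sum_{t=0}^{t_1+1}|a_i(k|t)|$. For $k\ge H$, (6) gives $\Sigma_k\le C|a(0)|$. For $k<H$,

$$a_i(k|t+1)=a_i(k+1|t)+\delta_i(k+1|t),$$

so $\Sigma_k\le\Sigma_{k+1}+C|a(0)|$. Backward induction on $k$ proves (10).

*Case 2: type (ii) with $F_i=0$.* Now $n_i$ is a norm. The terms $l_0$ in (11) bound $\sum_{t\le t_1}|e_i(t)|$, and $V_B(a(t_1+1))$ bounds $|e_i(t_1+1)|$ and $|e_i(t_1+2)|$. Therefore $X_i(t)=\max_{k\le2}|a_i(k|t)|$ satisfies $\sum_{t\le t_1}X_i(t)\le C|a(0)|$.

Let $\hat p$ have the prescribed first and last three entries, with zeros in between. It is feasible when $X_i(t)$ and $\varepsilon(t)$ are small, which we ensure by reducing $c_0$. Moreover,

$$\sum_{k<H}n_i(y_k(p_i^*))-C\sum_{j\in B^-}|a_j|\le J_i(p_i^*)\le J_i(\hat p)\le C\Big(X_i+\varepsilon+\sum_{j\in B^-}|a_j|\Big).$$

It follows that

$$|a_i(t+1)|\le C\Big(X_i(t)+\varepsilon(t)+\sum_{j\in B^-}|a_j(t)|\Big),\tag{12}$$

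and summation proves (10).

*Step 2: proof of (a).* By (10), there is $K\ge2$ with $\sum_{t\le t_1+1}|a(t)|\le K|a(0)|$. If $|a(0)|\le c_0/K$, induction on $t_1$ shows that $|a(t)|\le c_0$ for all $t$. Lemma 1 then gives feasibility at all times.

By time invariance, $U(t)=\sum_{s\ge t}|a(s)|\le K|a(t)|$ for every $t$. Thus $U(t+1)\le(1-1/K)U(t)$, and

$$|a(t)|\le K(1-1/K)^t|a(0)|.$$

*Step 3: proof of (b).* For $t\ge N$ we have $\varepsilon(t)=0$, and the input appended in forming $a_i(t)$ is $h_i(v_0)$. By induction on $t$, each $a_i(t)$ satisfies the input bounds. So the second part of Lemma 1 applies for all $t\ge N$.

Repeat Step 1 on $[N,\infty)$, replacing the bounds $C|a(0)|$ by finiteness. Case 1 is unchanged. In Case 2, summability of $X_i$ makes $\hat p$ feasible for all large $t$, so (12) holds eventually. Hence $\sum_t|a(t)|<\infty$, and (a) applies from some time on. ∎

Call vehicle $i$ *dominant* if

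$$\sum_{j\in\mathbb N_i}\|z\|_{G_{ij}}<\|z\|_{F_i}\qquad\text{for all }z\ne0 .\tag{13}$$

***Corollary 1***. If all vehicles are nondegenerate and every cycle contains a dominant vehicle, the platoon is locally exponentially stable. On an acyclic graph, both conclusions of Theorem 1 hold for all nondegenerate weights.

**Proof.** Use singleton groups. List the dominant vehicles first; they are of type (i). The remaining vehicles span an acyclic graph. Listed in topological order, they are of type (ii). ∎

**Remark 1.** Corollary 1 establishes the conclusion of [1, Theorem 5] without its weight inequality. It covers the two-predecessor designs simulated in [1], for which $F_i=10I$ and $G_j=5I$ violate (1). For a bidirectional chain, the order $1,\dots,N$ in Theorem 1 requires only $G_{i,i+1}<F_i$ for $i<N$ and a nondegenerate last vehicle. The weights on predecessors may be arbitrarily large.

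**Remark 2.** The strict form of (1) is the case of a single group with $\pi_i=1$. Lemma 2 also covers the non-strict form, though without a rate. Suppose (1) holds, all $G_{ij}>0$, and $Q_i>0$ for pinned vehicles. Then $M_i\ge0$, and Assumption 1 gives $V_{\mathcal N}(a)\ge c|a|-C\varepsilon$ and $l_0\ge c\max_i|e_i|$. For small $a(0)$, summing (9) and arguing by induction on time yields $|a(t)|\le C|a(0)|$ and $e_i(t)\to0$.

**Remark 3.** The proof needs only that $W$ has spectral radius less than one for (a), and that $W^N=0$ for (b). Hence (b) also holds on graphs with cycles if the average (4a) is restricted to an acyclic subgraph containing a spanning tree rooted at the leader, as in [5].

## V. Necessity of the Weight Condition

For $\kappa_i\in(0,\infty]$, let $\mathcal D(\kappa)$ be the set of designs in which $F_i$, $G_{ij}$, $R_i$ and the weights $Q_i$ of pinned vehicles are positive definite, and

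$$\sum_{j\in\mathbb N_i}\|z\|_{G_{ij}}<\kappa_i\|z\|_{F_i}\qquad\text{for all } z\ne0,\ i\in\mathcal N .$$

Put $\vartheta_i=(\kappa_i-1)/(\kappa_i+1)$, with $\vartheta_i=1$ if $\kappa_i=\infty$. The graph and the vehicle parameters are arbitrary and fixed.

### A. A family of weights on a cycle

Let $H\ge4$. Relabel the followers so that $1\to2\to\dots\to n\to1$ is a cycle with all $\kappa_i>1$, and let $i^-$ be the predecessor of $i$ on it. Choose $|r_i|<1$, $g_i\in(1,\kappa_i)$ and $\eta>0$. With $\varphi_i=(1-r_i,\Delta t)^T$, set

$$F_i=\varphi_i\varphi_i^T+\eta^2I,\qquad G_{ii^-}=g_i^2F_i,\qquad G_{ij}=\eta^2F_i\ \ (j\ne i^-),\qquad R_i=\eta^2,\tag{14}$$

and $Q_i=\eta^2I$ if $i$ is pinned. Give the vehicles outside the cycle any admissible weights. For small $\eta$ the design lies in $\mathcal D(\kappa)$.

Put $D_i=a_i(2|t)-a_{i^-}(2|t)$. Let $p_i^\circ$ be the plan with the prescribed first and last three entries and

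$$p_i^\circ(k)=a_{i^-}(k|t)+r_i^{k-2}D_i,\qquad 2\le k\le H-1,\tag{15}$$

where $0^0=1$. This plan copies the predecessor and lets the present mismatch decay geometrically.

*Lemma 3*. There are $c_1,C_H>0$, independent of $\eta$, such that for small $\eta$, $|a(t)|\le c_1$ and $i\le n$,

$$|p_i^*-p_i^\circ|\le C_H\,\eta\Big(\max_{j\le n}|a_j|+\varepsilon\Big)+\frac{4g_i}{g_i-1}\Big(|r_i|^{H-2}|D_i|+2\varepsilon\Big).\tag{16}$$

If $|r_i|<(g_i-1)/(g_i+1)$, the last term may be omitted.

**Proof.** Drop the index on $r,g,D,p^*,p^\circ$, and put $\xi=p^*-p^\circ$. Let $\zeta_k(p)=\varphi_i^Ty_k(p)=p(k+1)-rp(k)$, and define

$$J^\circ(p)=\sum_{k=0}^{H-1}\big[|\zeta_k(p-a_i)|+g|\zeta_k(p-a_{i^-})|\big].$$

Then $J_i=J^\circ+E_1+E_2$. The term $E_1$ comes from $\eta^2I$ in $F_i$ and $G_{ii^-}$, and satisfies $0\le E_1(p)\le C\eta(|p-a_i|+|p-a_{i^-}|)$. The term $E_2$ collects the other costs, and is $C\eta$-Lipschitz on the bounded feasible set. For small $c_1$ the plan $p^\circ$ is feasible, so

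$$J^\circ(p^*)-J^\circ(p^\circ)\le C\eta\Big(\max_{j\le n}|a_j|+\varepsilon+|\xi|\Big).\tag{17}$$

We have $\xi(k)=0$ for $k\le2$ and for $k\ge H$. As $|r|<1$, it follows that

$$|\xi|\le Z:=\sum_{k=2}^{H-2}|\zeta_k(\xi)|.$$

By (15), $\zeta_k(p^\circ-a_{i^-})=0$ for $2\le k\le H-2$. These stages therefore contribute at least $(g-1)Z$ to the left side of (17). Stages $0$ and $1$ contribute zero.

At the last stage, $\chi=\zeta_{H-1}(p^\circ-a_{i^-})$ satisfies $|\chi|\le|r|^{H-2}|D|+2\varepsilon$. This stage contributes at least

$$(g-1)|\zeta_{H-1}(\xi)|-2g|\chi|\ge-2g|\chi|.$$

It also contributes at least $-(g+1)|\zeta_{H-1}(\xi)|\ge-(g+1)|r|Z$. Combining either bound with (17) and absorbing $C\eta|\xi|$ proves the two assertions. ∎

Let $\bar H=H-3$, and let $\nu>0$ be the amplitude of the initial error. Define

$$x_i(k;t)=a_i(k+2|t)/\nu,\qquad i\le n,\quad 0\le k<\bar H .$$

By (5) and (15),

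$$x_i(k;t+1)=x_{i^-}(k+1;t)+r_i^{k+1}\big(x_i(0;t)-x_{i^-}(0;t)\big)+(p_i^*-p_i^\circ)(k+3)/\nu ,\tag{18}$$

where $x_{i^-}(\bar H;t)$ stands for $a_{i^-}(H-1|t)/\nu$. Let $L_{\bar H}$ be the linear map obtained from (18) by setting this boundary value and the last term to zero. Let $L_\infty$ be the corresponding map on $(\ell^\infty)^n$, with $k$ ranging over all nonnegative integers.

Under constant-speed initialization, every $a_i(t)$ is affine in its last four entries, so

$$|a_i(H-1|t)|\le(1+\Delta t)\varepsilon(t).\tag{19}$$

The entries $a_i(0|t)$ and $a_i(1|t)$ are initial data or earlier values of $\nu x_i(0;\cdot)$. Thus, if $|a(0)|\le\nu$, the first term of (16) is at most $C_H'\eta\nu\big(1+\max_{s\le t}|x(s)|\big)$.

### B. Persistence of linear instability

The next lemma is a form of the classical Lyapunov–Perron argument.

*Lemma 4*. Let $L$ be a bounded operator on a Banach space with no spectrum on the circle of radius $\rho>1$. There are constants $K,\beta_0$ and $C_t$, $t\ge0$, with the following property. If a bounded sequence satisfies $|x(0)|\le1$ and

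$$|x(t+1)-Lx(t)|\le\beta\Big(1+\max_{s\le t}|x(s)|\Big)\qquad(t\ge0)\tag{20}$$

with $\beta\le\beta_0$, then $|L^tx(0)|\le K\rho^t+C_t\beta$ for all $t$.

**Proof.** Put $q(t)=x(t+1)-Lx(t)$. Use the Riesz projections [6, Ch. III] to split vectors into components corresponding to the spectrum inside and outside the circle. Since $x$ is bounded,

$$x_{\rm in}(t)=L^tx_{\rm in}(0)+\sum_{s<t}L^{t-1-s}q_{\rm in}(s),\qquad x_{\rm out}(t)=-\sum_{s\ge t}L^{t-1-s}q_{\rm out}(s).$$

The number $\Xi=\sup_t\rho^{-t}|x(t)|$ is finite, and $|q(t)|\le\beta(1+\Xi)\rho^t$. Summing geometric series gives $\Xi\le C(1+\beta(1+\Xi))$. Hence $\Xi\le K$ for small $\beta$. The claim now follows from $x(t)-L^tx(0)=\sum_{s<t}L^{t-1-s}q(s)$. ∎

### C. Necessary condition of DMPC stability

***Theorem 2***. Suppose that the graph has a cycle of length $n$ on which all $\kappa_i>1$. Then $\mathcal D(\kappa)$ contains an unstable design in each of the following cases:

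(a) $H\ge4$, and $\vartheta_i>3^{-1/(2(H-3))}$ on the cycle;

(b) $n=2$, $H=4$, and $\vartheta_1+\vartheta_2>1$;

(c) $n\ge3$, and $H$ is sufficiently large.

**Proof.** We use the weights (14) and initial data of arbitrarily small amplitude $\nu$. In each case we assume that $|a(t)|\le c_1$ for all $t$, so that $x$ is bounded, and derive a contradiction.

*Step 1: an unstable eigenvalue in cases (a) and (b).* We find numbers $|r_i|<\vartheta_i$ for which $L_{\bar H}$ has an eigenvalue $\lambda$ with $|\lambda|>1$.

In case (b), $L_1$ has the eigenvalue $r_1+r_2$, which can be made larger than one.

In case (a), take all $r_i=r$ with $3^{-1/(2\bar H)}<r<\min_{i\le n}\vartheta_i$. Choose an $n$th root of unity $\omega$ with $|1-\omega|\ge\sqrt3$. On vectors satisfying $x_{i^-}=\omega x_i$, the eigenvalue equation is

$$\lambda x(k)=\omega x(k+1)+r^{k+1}(1-\omega)x(0),\qquad x(\bar H)=0 .$$

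It has a nonzero solution whenever $z=r\omega/\lambda$ solves

$$z+z^2+\dots+z^{\bar H}=\frac{\omega}{1-\omega}.$$

The product of the roots has modulus $1/|1-\omega|$. Hence some root gives $|\lambda|\ge r\,3^{1/(2\bar H)}>1$.

In both cases choose $g_i<\kappa_i$ with $|r_i|<(g_i-1)/(g_i+1)$, so that the last term of (16) is absent.

*Step 2: excitation of this eigenvalue.* Start all followers at speed $v_0$ with position errors $\nu f$, where $f\in\mathbb R^N$ is a coordinate vector. Then $a_j(H-1|t)=\nu(W^tf)_j$. By (18) and Lemma 3, the pair $(x(t),W^tf)$ satisfies (20) for a fixed block triangular matrix $L$, with $\beta=O(\eta)$.

Let $\ell$ be a left eigenvector of $L_{\bar H}$ for $\lambda$. Since $\lambda\ell_{i^-}(k+1)=\ell_i(k)$ for $k\le\bar H-2$, some $\ell_i(0)$ is nonzero. Let $f$ be the coordinate vector of that vehicle.

Replacing every $r_i$ by $sr_i$ changes the eigenvalue to $s\lambda$ and the left eigenvector to $s^{-k}\ell_i(k)$. The corresponding left eigenvector of $L$ takes, on the initial vector, the value

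$$\sum_{i,k}s^{-k}\ell_i(k)f_i+s^{1-\bar H}\sum_i\ell_i(\bar H-1)\big[(s\lambda I-W)^{-1}f\big]_{i^-}.$$

This rational function of $s$ tends to $\sum_i\ell_i(0)f_i\ne0$ as $s\to\infty$. It is therefore nonzero for some $s<1$ with $|s\lambda|>1$.

Use the parameters $sr_i$. The linear solution then has norm at least $c|s\lambda|^t$. Choose $\rho\in(1,|s\lambda|)$ different from the modulus of every eigenvalue of $L$. At a sufficiently large fixed time, the conclusion of Lemma 4 fails for all small $\eta$. This proves (a) and (b).

*Step 3: growth of $L_\infty$ in case (c).* Take any $g_i\in(1,\kappa_i)$, and

$$r_1=r,\qquad r_2=-r/2,\qquad r_3=-r,\qquad r_i=0\quad(i\ge4),$$

where $r<1$ will be close to one. Let $S$ be the left shift on sequences, $\psi_i=(r_i^k)_{k\ge0}$, and

$$\Theta_iq=S\big(q-q(0)\psi_i\big).$$

Consider $x(t)=L_\infty^t\bar x$, where $\bar x_2=\mathbf 1$ is the constant sequence and the other components vanish. With $d_i=x_{i^-}-x_i$, the definition of $L_\infty$ gives

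$$x_i(t+1)-Sx_i(t)=\Theta_id_i(t),\qquad d_{i+1}(t+1)=\Theta_id_i(t)+(\text{a multiple of }\psi_{i+1}).$$

Here and below, indices are cyclic. Since $\Theta_{i+1}\psi_{i+1}=0$ and $d_3=\mathbf 1$ at time zero,

$$x_j(t)-Sx_j(t-1)=\Theta_j\cdots\Theta_4\Theta_3\mathbf 1,\qquad j\equiv t+2\pmod n,\tag{21}$$

with $t$ factors on the right.

The maps $\Theta_i$ preserve the span of $\mathbf 1,\psi_1,\psi_2,\psi_3$. Write $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ for the coefficients. For $i\le3$, $\Theta_i$ subtracts their sum from $\alpha_i$ and then multiplies them by $(1,r,-r/2,-r)$. For $i\ge4$ it performs only the multiplication. Thus $\Theta_n\cdots\Theta_1$ is represented by a $4\times4$ matrix $\Phi(r)$ that is polynomial in $r$.

At $r=1$, the first three maps send $(\alpha_0+\alpha_1,\alpha_2,\alpha_3)$ successively to

$$\begin{aligned}&\big(-\alpha_2-\alpha_3,\ \ -\tfrac12\alpha_2,\ \ -\alpha_3\big),\\ &\big(-\alpha_2-\alpha_3,\ \ -\tfrac12\alpha_2-\alpha_3,\ \ \alpha_3\big),\\ &\big(-\alpha_2-\alpha_3,\ \ \tfrac14\alpha_2+\tfrac12\alpha_3,\ \ -\tfrac32\alpha_2-2\alpha_3\big).\end{aligned}$$

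Consequently $\Phi(1)$ acts on $(\alpha_2,\alpha_3)$ by

$$(-1)^n\begin{bmatrix}-\mu&-2\mu\\ 3/2&2\end{bmatrix},\qquad\mu=2^{1-n},$$

and its other two eigenvalues are $1$ and $0$.

Without the sign, the displayed matrix has characteristic polynomial $\lambda^2-(2-\mu)\lambda+\mu$. This is positive at $0$. At $1$ it equals $2\mu-1$, which is negative because $n\ge3$. So $\Phi(1)$ has a simple dominant eigenvalue of modulus greater than one.

At $r=1$, the vector $\Theta_n\cdots\Theta_3\mathbf 1$ has $(\alpha_2,\alpha_3)=(0,\pm1)$. This is not an eigenvector of the displayed matrix, so it has a nonzero component along the dominant eigenvalue. By continuity, these properties persist for some $r<1$, which we now fix.

The numbers $1,r,-r/2,-r$ are distinct, so the first four entries of a sequence in the span determine its coefficients. By (21), there is $\Lambda>1$ such that

$$\max_{i\le n,\ k\le4}\big|(L_\infty^t\bar x)_i(k)\big|\ge c\Lambda^t\qquad\text{for infinitely many }t.\tag{22}$$

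*Step 4: passage to a finite horizon.* The operator $L_\infty$ is a contraction plus an operator of finite rank. Its spectrum outside the closed unit disk therefore consists of isolated eigenvalues [6, Ch. IV]. Choose $\rho\in(1,\Lambda)$ to which Lemma 4 applies. By (22), there is $t_0$ for which some entry of $L_\infty^{t_0}\bar x$ has modulus larger than $K\rho^{t_0}+2$.

Use the constant-speed initialization $a_2(k|0)=\nu(1-k/H)$, with all other plans zero. Then $\varepsilon(0)=\nu/(H\Delta t)$. By (6), $\varepsilon(t)\le C\nu/H$, with $C$ independent of $H$.

Extend $x_i(k;t)$ by zero for $k\ge\bar H$. On these added entries, the defect $x(t+1)-L_\infty x(t)$ is at most $2r^{H-2}|x(t)|$. On the others it is bounded by (16), (18) and (19). Hence (20) holds for $L_\infty$ with

$$\beta\le C\big(r^{H-2}+1/H\big)+C_H'\eta,$$

where $C$ is independent of $H$ and $\eta$.

As $H\to\infty$, $x(0)$ converges entrywise to $\bar x$. Each entry of $L_\infty^{t_0}x(0)$ depends on a fixed finite set of entries of $x(0)$. For every sufficiently large $H$, and then sufficiently small $\eta$, we therefore have

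$$|L_\infty^{t_0}x(0)|>K\rho^{t_0}+1,\qquad\beta\le\beta_0,\qquad C_{t_0}\beta\le1 .$$

This contradicts Lemma 4. ∎

***Corollary 2***.

1) Fix $H\ge4$ and $\mathcal K\subset\mathcal N$. Let $\kappa_i=1$ on $\mathcal K$ and $\kappa_i=\infty$ elsewhere. All designs in $\mathcal D(\kappa)$ are locally exponentially stable if and only if $\mathcal K$ meets every cycle. In particular, all positive definite weights are stabilizing if and only if the graph is acyclic.

2) Suppose that every cycle $\{i,j\}$ of length two has $\min(\kappa_i,\kappa_j)\le1$ or $\vartheta_i+\vartheta_j>1$. All designs in $\mathcal D(\kappa)$ are locally exponentially stable for all $H\ge3$ if and only if every cycle contains a vehicle with $\kappa_i\le1$.

**Proof.** Both sufficiency statements follow from Corollary 1. Necessity follows from Theorem 2(a) in part 1, and from Theorem 2(b) and (c) in part 2. ∎

**Remark 4.** The constant in (13) is optimal on every cycle, including those of length two. Allow one vehicle on the cycle a ratio $\kappa_i>1$, and leave the others unrestricted. Then Theorem 2(b) or (c) gives an unstable design.

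**Remark 5.** If each vehicle on the cycle has only one follower as a neighbor, the weights (14) have the form $G_{ij}=G_i$ used in [1]. This includes a bidirectional platoon with two followers.

## VI. Conclusions

For the DMPC algorithm of [1] with nondegenerate weights, inequalities between the weights are needed only on directed cycles. One dominant vehicle per cycle gives local exponential stability and recursive feasibility. On acyclic graphs, every solution that is feasible for the first $N$ steps converges. The vehicles required to be dominant must meet every cycle, and the constant defining dominance is optimal.

The characterization in terms of weight ratios is complete for graphs without cycles of length two. It remains undecided for a pair of mutually communicating vehicles with $\kappa_i,\kappa_j>1$ and $\vartheta_i+\vartheta_j\le1$. The constants in Theorem 1 may depend on $N$, so string stability is not claimed. Squared costs and large initial errors under the terminal constraint (4a) on graphs with cycles are also outside the present results.
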